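\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{claim}[teo]{Claim}
\newtheorem{Problem}{Problem}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title[Fixed subalgebras of free Lie algebras]{The fixed subalgebra of an endomorphism of a free Lie algebra is inert or infinitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Lie algebra versions of the Scott conjecture and of the Dicks--Ventura problem in characteristic zero. If the fixed subalgebra of an endomorphism of a free Lie algebra of rank $n$ is finitely generated, then it is inert and has rank at most $n$. For the common fixed points of two automorphisms this bound fails. As a step in the proof, we show that a subalgebra of a free Lie algebra is compressed if and only if it is inert.
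\end{abstract}

\maketitle

\section{Introduction}

The Scott conjecture, proved by Bestvina and Handel \cite{BH92}, says that the fixed subgroup of an automorphism of a free group of rank $n$ has rank at most $n$. Imrich and Turner \cite{IT89} extended the bound to endomorphisms, and Bergman \cite{Be99} to families of endomorphisms. Dicks and Ventura \cite{DV96} showed that fixed subgroups of injective endomorphisms have the stronger property of being inert, and asked whether every compressed subgroup has it. Their question was answered by Jaikin-Zapirain \cite{Ja24}, building on \cite{AJ22}. Further results for groups appear in \cite{Sho26,SR26}.

Free Lie algebras behave differently. Bryant \cite{Br91}, Drensky \cite{Dr94}, and Bryant and Papistas \cite{BP00} proved that the fixed subalgebra of a non-trivial finite group of automorphisms of a non-abelian free Lie algebra is not finitely generated. What remains of the Scott conjecture is the question whether a fixed subalgebra of \emph{finite} rank has rank at most $n$. To our knowledge, neither this question nor the Lie algebra version of the question of Dicks and Ventura has been answered. We answer both in characteristic zero.

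Unless stated otherwise, $k$ is a field of characteristic $0$ and $L$ is the free Lie $k$-algebra with basis $x_1,\dots,x_n$. Every subalgebra $H$ of $L$ is free \cite{Sh53,Wi56}, and $\rk(H)$ denotes its rank. A finitely generated subalgebra $H$ is {\bf compressed} if $\rk(H)\le\rk(K)$ whenever $H\le K\le L$. It is {\bf inert} if $\rk(H\cap K)\le \rk(K)$ for all $K\le L$. For a set $\Phi$ of endomorphisms of $L$, we write $\Fix(\Phi)$ for the subalgebra of their common fixed points.

\begin{teo}\label{main}
Let $\varphi$ be an endomorphism of $L$. If $\Fix(\varphi)$ is finitely generated, then it is inert, and its rank is less than $n$ unless $\varphi$ is the identity.
\end{teo}

In contrast with the case of groups, the theorem does not extend to families.

\begin{teo}\label{two}
Let $m\ge3$ and $n=\binom{m+1}{2}$. There are automorphisms $\alpha,\beta$ of $L$ such that $\Fix(\alpha,\beta)$ has rank $\binom m3$. In particular, the free Lie algebra of rank $28$ has a fixed subalgebra of rank $35$.
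\end{teo}

The proof of Theorem \ref{main} uses a closure operation. The enveloping algebra $U(L)$ is the free associative algebra on $x_1,\dots,x_n$, and each $z\in L$ can be written uniquely as $\sum_i(\partial_iz)x_i$ with $\partial_iz\in U(L)$. The {\bf inner rank} of a matrix over $U(L)$ is the least $r$ such that the matrix is a product $PQ$ in which $P$ has $r$ columns. For $H\le L$, let $\rho(H)$ be the largest inner rank of a Jacobian matrix $(\partial_ih_j)_{j,i}$ with $h_1,\dots,h_s\in H$. The {\bf closure} of $H$ is
\[
\widetilde H=\{z\in L\colon \rho(\langle H,z\rangle)=\rho(H)\}.
\]
The next theorem and its first corollary are the Lie algebra counterparts of the main results of \cite{Ja24}.

\begin{teo}\label{closure}
For every subalgebra $H$ of $L$, the set $\widetilde H$ is a subalgebra and
\[
\rk(\widetilde H)=\rho(H)=\min\{\rk(K)\colon H\le K\le L\}.
\]
\end{teo}

\begin{cor}\label{compressed}
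For a finitely generated subalgebra $H$ of $L$ the following conditions are equivalent:
\begin{enumerate}
\item $H$ is compressed;
\item $H$ is inert;
\item $\rho(H)=\rk(H)$.
\end{enumerate}
\end{cor}

A retract is a quotient of every subalgebra that contains it, so it is compressed. The class of inert subalgebras is closed under finite intersections. Over $\Q$, a basis of a finitely generated subalgebra \cite{Sh53} and the inner rank of a matrix \cite{GGOW20} can be computed. This gives the following.

\begin{cor}
Retracts of $L$ are inert, and finite intersections of compressed subalgebras are compressed. If $k=\Q$, one can decide whether a finitely generated subalgebra is inert.
\end{cor}

The passage from closures to fixed points is the next theorem. It needs no finiteness assumption, and it shows that every fixed subalgebra is the algebra of invariants of a linear group acting on an inert subalgebra.

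\begin{teo}\label{linear}
Let $\Phi$ be any set of endomorphisms of $L$ and let $K$ be the closure of $\Fix(\Phi)$. Then $K$ is inert, and it is generated by a finite-dimensional subspace that every $\varphi\in\Phi$ maps bijectively onto itself.
\end{teo}

Our main tool is the valuation defined by the Poincar\'e--Birkhoff--Witt filtration. All non-zero Lie elements have the same value, so every injective homomorphism preserves this valuation. Nevertheless, the values of the Fox derivatives of an element bound its degree.

Section \ref{prelim} develops the properties of this valuation. Section \ref{proofs} contains the proofs of the statements above. Section \ref{final} shows that Theorem \ref{closure} is false in positive characteristic and lists some problems that we leave open.

\section{Preliminaries}\label{prelim}

\subsection{Free Lie algebras}

We use the following standard facts (see \cite{Sh53,MSY04}). A free Lie algebra of finite rank is Hopfian. Hence two non-proportional elements of a free Lie algebra freely generate a subalgebra of rank $2$, and in particular they do not commute.

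Fix a basis of a free Lie algebra. Let $\deg z$ be the degree of $z\neq0$ and $\overline z$ its homogeneous component of top degree. A family $(h_i)$ is {\bf reduced} if no $\overline h_i$ lies in the subalgebra generated by the others. A reduced family is a basis of the subalgebra it generates, and every subalgebra has a reduced basis.

\begin{lem}\label{large}
Let $K$ be a free Lie algebra of finite rank and $H$ a finitely generated subalgebra. Let $V$ be a subspace of $K$ whose image in $K/H$ is infinite-dimensional. Then there is $z\in V\setminus H$ such that $\langle H,z\rangle$ is the free product $H*\langle z\rangle$.
\end{lem}

\begin{proof}
Let $h_1,\dots,h_s$ be a reduced basis of $H$, with all degrees at most $d$. Choose $z\in V\setminus H$ such that $z+H$ contains no element of degree at most $d$, and let $z'\in z+H$ have minimal degree. By minimality, $\overline{z'}\notin\langle\overline h_1,\dots,\overline h_s\rangle$. As $\deg z'>d$, the family $h_1,\dots,h_s,z'$ is reduced. So $\langle H,z\rangle$ has rank $s+1$, and $h_1,\dots,h_s,z$ is a basis of it.
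\end{proof}

Let $K$ be a free Lie algebra with basis $Y$. The augmentation ideal $I(K)$ of $U(K)$ is a free left $U(K)$-module on $Y$. For $u\in I(K)$ write $u=\sum_{y\in Y}(\partial_yu)y$, and let $\partial^Ku$ be the row $(\partial_yu)_{y\in Y}$. The map $\partial^K$ is left $U(K)$-linear. We put $\partial=\partial^L$. If $K\le L$, then
\begin{equation}\label{chain}
\partial u=\sum_{y\in Y}(\partial_yu)\,\partial y\qquad(u\in I(K)).
\end{equation}
Since $U(L)$ is a free right $U(K)$-module, the left ideal $U(L)K$ is free of rank $\rk(K)$.

Every left ideal of a free associative algebra is free, of unique rank. A square matrix is {\bf full} if its inner rank equals its size. Over a free associative algebra, the inner rank of a matrix is the largest size of a full submatrix \cite[Chapter 5]{Co06}. As $k$ is infinite, a full matrix becomes invertible after a suitable substitution of square matrices over $k$ for the variables (\cite{Am66,Co06}; see also \cite{GGOW20}).

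\subsection{The Poincar\'e--Birkhoff--Witt valuation}

For $0\ne u\in U(L)$, let $v(u)$ be the least $d$ such that $u$ is a linear combination of products of at most $d$ elements of $L$. Put $v(0)=-\infty$. By the Poincar\'e--Birkhoff--Witt (PBW) theorem,
\[
v(ab)=v(a)+v(b),\qquad v(a+b)\le\max\{v(a),v(b)\},
\]
and $v(ab-ba)\le v(a)+v(b)-1$. The same theorem shows that an injective homomorphism of Lie algebras induces a $v$-preserving map of enveloping algebras. In particular, for $K\le L$ the function $v$ on $U(K)$ may be computed in either algebra.

By a theorem of Cohn \cite{Co61} (see also \cite{Li95}), $U(L)$ embeds in a division ring $\D$ to which $v$ extends as a map $\D\to\Z\cup\{-\infty\}$ with the two displayed properties. We fix such a $\D$. It carries the topology in which $a_j\to0$ means $v(a_j)\to-\infty$. The value of a matrix is the maximum of the values of its entries. For $K\le L$, let $\E(K)$ be the smallest closed division subring of $\D$ containing $U(K)$.

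\begin{lem}\label{fractions}
Let $K$ be a subalgebra of $L$.
\begin{enumerate}
\item Every matrix over $\E(K)$ is a limit of matrices $Bb^{-1}$, and also a limit of matrices $b^{-1}B$, where $B$ is a matrix over $U(K)$ and $0\ne b\in U(K)$.
\item The ordered monomials in a basis of a vector space complement of $K$ in $L$ are left linearly independent over $\E(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\mathcal F$ be the topological closure of the set of fractions $ab^{-1}$ with $a,b\in U(K)$, $b\ne0$. Put $a_0=a$ and $a_{j+1}=a_jb-ba_j$. By induction on $N$,
\[
b^{-1}a=\sum_{j<N}a_jb^{-j-1}+b^{-1}a_Nb^{-N},
\]
and the last term has value at most $v(a)-v(b)-N$. So $b^{-1}a\in\mathcal F$. It follows that $\mathcal F$ is closed under products. It is also closed under inverses of non-zero elements.

Suppose that $e_1,\dots,e_{r-1}\in\mathcal F$ have been approximated by fractions $a_ib^{-1}$, and let $e_r\in\mathcal F$. Approximate $e_rb$ by $cd^{-1}$. Then $c(bd)^{-1}$ approximates $e_r$, and $a_ib^{-1}=(a_id)(bd)^{-1}$. So finitely many elements of $\mathcal F$ can be approximated with a common denominator. In particular $\mathcal F$ is closed under sums, and $\mathcal F=\E(K)$. The argument for left fractions is symmetric.

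(2) Let $\mu$ run over these monomials. The PBW theorem gives
\[
v\Big(\sum_\mu e_\mu \mu\Big)=\max_\mu\,(v(e_\mu)+v(\mu))
\]
for $e_\mu\in U(K)$. Multiplying on the left by $b^{-1}$ and passing to limits, we get the same equality for $e_\mu\in\E(K)$.
\end{proof}

By the lemma, $k$ is central in $\E(K)$. The following proposition is a form of a theorem of Lichtman \cite{Li00}. We include a proof.

\begin{pro}\label{rank}
The rank over $\D$ of a matrix over $U(L)$ equals its inner rank.
\end{pro}

\begin{proof}
It suffices to show that a full $r\times r$ matrix $A$ is invertible over $\E=\E(L)$. Choose $X_1,\dots,X_n\in M_s(k)$ such that $A(X_1,\dots,X_n)$ is invertible. Let $t$ be a central variable. Extend $v$ to $\E[t]$ by taking the maximum over the coefficients; the extension is still additive on products. Consider the homomorphisms
\[
\sigma\colon U(L)\to U(L)[t],\ x_i\mapsto tx_i,\qquad
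\theta\colon U(L)\to M_s(U(L)[t]),\ x_i\mapsto X_i+tx_i1_s .
\]
For $z\in L$ we have $\theta(z)=z(X_1,\dots,X_n)+\sigma(z)1_s$. Hence $v(\theta(u)-\sigma(u)1_s)<v(u)$ for $u\ne0$. The terms of the PBW filtration are graded subspaces of $U(L)$, so $v(\sigma(u))=v(u)$. Thus $v(\theta(u))=v(u)$.

The matrix $\theta(A)$ is invertible at $t=0$, so it is injective on columns over $\E[t]$. It is therefore invertible over the Ore division ring of fractions of $\E[t]$. Clearing denominators, we find a matrix $B$ over $\E[t]$ and $0\ne b\in\E[t]$ with $B\theta(A)=b1_{rs}$. Applying this to $\theta(\xi)$, for a column $\xi\in U(L)^r$, gives
\[
v(\xi)\le v(A\xi)+v(B)-v(b).
\]
By Lemma \ref{fractions}(1), the inequality holds for all $\xi\in\E^r$. So $A$ is injective on $\E^r$, and hence invertible.
\end{proof}

For $H\le L$, let $W(H)$ be the left $\D$-subspace of $\D^n$ spanned by the rows $\partial h$, $h\in H$. Proposition \ref{rank} and \eqref{chain} give
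\begin{equation}\label{span}
\rho(H)=\dim_\D W(H),\qquad \widetilde H=\{z\in L\colon \partial z\in W(H)\},
\end{equation}
and
\begin{equation}\label{lower}
\rho(H)\le\rho(K)\le\rk(K)\qquad\text{if } H\le K\le L.
\end{equation}

\subsection{Valued modules}

A left $U(K)$-module $M$ is {\bf valued} if it carries a function $v\colon M\to\Z\cup\{-\infty\}$ that takes the value $-\infty$ exactly at $0$ and satisfies
\[
v(\xi+\eta)\le\max\{v(\xi),v(\eta)\},\qquad v(a\xi)=v(a)+v(\xi)
\]
for $\xi,\eta\in M$ and $a\in U(K)$. It is important that the constant in the next lemma does not depend on the module.

\begin{lem}\label{estimate}
Let $K\le L$, and let $A$ be an $r\times r$ matrix over $U(K)$ that is invertible over $\D$. There is an integer $c$ such that $v(\xi)\le v(A\xi)+c$ for every valued $U(K)$-module $M$ and every column $\xi\in M^r$.
\end{lem}

\begin{proof}
The entries of $A^{-1}$ lie in $\E(K)$. Approximating $A^{-1}$ by $b^{-1}B$, we obtain an equality $BA=b1_r+R$ over $U(K)$ with $v(R)<v(b)$. Then
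\[
v(b)+v(\xi)=v(BA\xi)\le v(B)+v(A\xi).\qedhere
\]
\end{proof}

\subsection{A bound for the degree}

\begin{pro}\label{degree}
Let $K$ be a free Lie algebra with a finite basis, and let $0\ne z\in K$. Then $\deg z\le 2^{v(\partial^Kz)}$.
\end{pro}

\begin{proof}
Replacing $z$ by $\overline z$ does not increase $v(\partial^Kz)$, so we may assume that $z$ is homogeneous, of degree $d$. Degrees always refer to the given basis of $K$. We construct a descending sequence of graded subalgebras $N$ containing $z$. Each comes with a homogeneous basis $Y$ and a function $\tau\colon Y\to\Z_{\ge0}$ such that, for all $y\in Y$,
\begin{equation}\label{invariant}
\deg y\le2^{\tau(y)}\qquad\text{and}\qquad v(\partial_yz)+\tau(y)\le v(\partial^Kz).
\end{equation}
We start with $N=K$ and $\tau=0$.

Let $x\in Y$ have minimal degree, and suppose that $\deg x<d$. By Lazard elimination \cite[Chapter II, \S2.9]{Bou72}, $N=kx\oplus N'$, where $N'$ is free with basis
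\[
y_j=(\ad x)^j(y)\qquad(y\in Y\setminus\{x\},\ j\ge0).
\]
We have $z\in N'$. Put $\tau(y_j)=\tau(y)+j$. Then $\deg y_j\le(j+1)\deg y\le2^{\tau(y_j)}$. Since $y_j\in x^jy+U(N)x$, we have
\[
\partial_yz=\sum_{j\ge0}(\partial_{y_j}z)\,x^j ,\qquad\text{with } \partial_{y_j}z\in U(N').
\]
By the PBW theorem, $v(\partial_yz)=\max_j(v(\partial_{y_j}z)+j)$. So \eqref{invariant} holds for $N'$.

Each step lowers the dimension of the part of $N$ of degree less than $d$. After finitely many steps, all elements of $Y$ have degree at least $d$. Then $z$ is a linear combination of elements of $Y$ of degree $d$, and $v(\partial_yz)=0$ for one of them. For this $y$, \eqref{invariant} gives $d\le2^{\tau(y)}\le2^{v(\partial^Kz)}$.
\end{proof}

\section{Proof of the results}\label{proofs}

\subsection{Proof of Theorem \ref{closure}}

We may assume that $H\ne0$. Put $U=U(L)$, $I=I(L)$, $W=W(H)$ and $r=\rho(H)$. Choose $h_1,\dots,h_r\in H$ such that $\partial h_1,\dots,\partial h_r$ is a basis of $W$. Consider the left ideal
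\[
T=\{u\in I\colon\partial u\in W\}.
\]
Thus $T/UH$ is the torsion part of $I/UH$, defined as for groups in \cite{Ja24}. By \eqref{span}, $\widetilde H=T\cap L$, and this is a subalgebra containing $H$. In view of \eqref{lower}, it is enough to prove that $T$ has rank $r$ and that $T=U\widetilde H$.

\begin{claim}\label{rankT}
The module $T$ is free of rank $r$.
\end{claim}

\begin{proof}
It is free, and its rank is at least $r$ because $\partial T$ spans $W$. Suppose that $t_1,\dots,t_{r+1}$ are part of a basis. The matrix with rows $\partial h_1,\dots,\partial h_r,\partial t_1,\dots,\partial t_{r+1}$ has rank $r$ over $\D$. By Proposition \ref{rank}, it factors over $U$ as $PQ$, where $Q$ has $r$ rows. These rows span a space containing $W$, so they span $W$. Hence they are $\partial q_1,\dots,\partial q_r$ for some $q_i\in T$. The submodule generated by $q_1,\dots,q_r$ contains $t_1,\dots,t_{r+1}$, and so it projects onto $U^{r+1}$. This is impossible.
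\end{proof}

Let $\Delta$ and $\varepsilon$ be the comultiplication and the counit of $U$. Put $C=U/T$.

\begin{claim}\label{coideal}
The image of $\Delta(T)$ in $C\otimes_kC$ is zero.
\end{claim}

\begin{proof}
Let $\psi(u)$ be the image of $\Delta(u)$, for $u\in T$. The map $\psi$ is $U$-linear for the diagonal action on $C\otimes_kC$. It vanishes on $H$, since the elements of $H$ are primitive and lie in $T$. Also $(\mathrm{id}\otimes\varepsilon)\psi(u)=u+T=0$, so $\psi$ takes values in $C\otimes_k(I/T)$.

The map $\partial$ embeds $I/T$ in $\D^n/W\cong\D^{n-r}$, so $I/T$ is a valued $U$-module. Choose a $k$-basis $(c_\gamma)$ of $C$ and put
\[
v\Big(\sum_\gamma c_\gamma\otimes\eta_\gamma\Big)=\max_\gamma v(\eta_\gamma)\qquad(\eta_\gamma\in I/T).
\]
A $k$-linear operator acting on the first factor does not increase $v$. For $0\ne a\in U$ we can write $\Delta(a)=1\otimes a+\sum a'\otimes a''$ with $v(a'')<v(a)$. Therefore $C\otimes_k(I/T)$ is a valued module for the diagonal action.

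Let $t_1,\dots,t_r$ be a basis of $T$, and write $h_i=\sum_jA_{ij}t_j$. The matrix $A$ is invertible over $\D$, since the rows $\partial h_i$ are independent. It annihilates the column $(\psi(t_j))_j$. By Lemma \ref{estimate}, this column is zero.
\end{proof}

The last step is an instance of the correspondence between Hopf subalgebras and left ideals that are coideals \cite{Ne75}. We give the short argument, which is where the characteristic matters.

\begin{claim}\label{generated}
We have $T=U\widetilde H$.
\end{claim}

\begin{proof}
The quotient $S=U/U\widetilde H$ is a coalgebra. Let $S_d$ be the image of $\{u\colon v(u)\le d\}$. By the PBW theorem, the associated graded coalgebra is the symmetric algebra of $L/\widetilde H$.

Suppose that the map $S\to C$ is not injective. Take a non-zero $q\in S_d$ in its kernel, with $d$ minimal. Since $T\le I$ and $T\cap L=\widetilde H$, we have $d\ge2$. The element
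\[
q'=\Delta(q)-q\otimes1-1\otimes q
\]
lies in $S_{d-1}\otimes S_{d-1}$. It is non-zero, because in characteristic $0$ a symmetric algebra has no non-zero primitive element of degree $d\ge2$. By the minimality of $d$, the space $S_{d-1}\otimes S_{d-1}$ embeds in $C\otimes C$. But $q'$ maps to zero there by Claim \ref{coideal}, a contradiction.
\end{proof}

Claims \ref{rankT} and \ref{generated} show that $\rk(\widetilde H)=r$. This proves the theorem.\qed

\subsection{Proof of Corollary \ref{compressed}}

The implication (2)$\Rightarrow$(1) holds by definition, and (1)$\Rightarrow$(3) follows from Theorem \ref{closure}. The group version of (3)$\Rightarrow$(2) is due to Antol\'in and Jaikin-Zapirain \cite{AJ22}. As in their proof, we use a linear disjointness property inside the division ring.

Assume (3), so that $\partial$ sends a basis of $H$ to rows that are independent over $\D$. Let $K\le L$ be finitely generated, put $P=H\cap K$, and let $(p_j)$ be a basis of $P$. Suppose that $\rk(P)>\rk(K)$. Then there is a non-trivial finite relation
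\[
\sum_je_j\,\partial^Kp_j=0,\qquad e_j\in\E(K).
\]
By \eqref{chain}, $\sum_je_j\,\partial p_j=0$. Using \eqref{chain} again, together with (3), we get
\begin{equation}\label{relation}
\sum_je_j\,\partial^Hp_j=0 .
\end{equation}

Let $\mu$ run over the ordered monomials in a basis of a complement of $P$ in $H$, so that $U(H)=\bigoplus_\mu U(P)\mu$. This complement meets $K$ trivially, and hence extends to a complement of $K$ in $L$. By Lemma \ref{fractions}(2), the multiplication map
\[
\E(K)\otimes_{U(P)}U(H)\to\D
\]
is injective. So \eqref{relation} says that $\sum_je_j\otimes p_j=0$ in $\E(K)\otimes_{U(P)}I(H)$. On the other hand,
\[
I(H)=I(P)\oplus\bigoplus_{\mu\ne1}U(P)\mu .
\]
Thus the $p_j$ are part of a basis of the left $U(P)$-module $I(H)$, and all $e_j$ vanish. This contradiction shows that $H$ is inert.\qed

\subsection{Proof of Theorem \ref{linear}}

Put $F=\Fix(\Phi)$ and $r=\rho(F)$. We may assume that $F\neq 0$. By Theorem \ref{closure}, $K=\widetilde F$ has rank $r$ and is compressed. By Corollary \ref{compressed}, it is inert. Let $\varphi$ belong to the monoid generated by $\Phi$.

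\begin{claim}
The map $\varphi$ restricts to an injective endomorphism of $K$.
\end{claim}

\begin{proof}
The subalgebra $\varphi(K)$ contains $F$ and has rank at most $r$. By \eqref{lower}, $\rho(\varphi(K))=\rk(\varphi(K))=r$. Hence $W(\varphi(K))=W(F)$, and $\varphi(K)\le K$ by \eqref{span}. The map $K\to\varphi(K)$ is a surjection between free Lie algebras of the same finite rank, so it is injective.
\end{proof}

Fix a basis $y_1,\dots,y_r$ of $K$, and compute degrees with respect to it.

\begin{claim}
The degrees of the elements $\varphi(y_j)$ are bounded independently of $\varphi$.
\end{claim}

\begin{proof}
Choose $h_1,\dots,h_r\in F$ such that the rows $\partial h_i$ are independent over $\D$. Let $A$ be the matrix with rows $\partial^Kh_i$. By \eqref{chain}, it is invertible over $\D$. Let $c$ be the constant that Lemma \ref{estimate} gives for $A$.

Let $J$ be the matrix with rows $\partial^K\varphi(y_j)$. Applying $\partial^K$ to the equalities
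\[
h_i=\varphi(h_i)=\sum_j\varphi(A_{ij})\varphi(y_j),
\]
we obtain $A=\varphi(A)J$. Let $U(K)$ act on itself by $a\cdot u=\varphi(a)u$. As $\varphi$ is injective on $K$, it preserves $v$ on $U(K)$, so this module is valued. Lemma \ref{estimate}, applied to the columns of $J$, gives $v(J)\le v(A)+c$. By Proposition \ref{degree},
\[
\deg\varphi(y_j)\le2^{v(A)+c}.\qedhere
\]
\end{proof}

Let $V$ be the span of all the elements $\varphi(y_j)$, where $\varphi$ runs over the monoid. It generates $K$, and it is finite-dimensional by the second claim. Each element of $\Phi$ maps $V$ into itself, injectively by the first claim, and hence bijectively.\qed

\subsection{Proof of Theorem \ref{main}}

Extension of scalars commutes with taking fixed points and intersections, and it preserves ranks. So we may assume that $k$ is algebraically closed.

Put $F=\Fix(\varphi)$ and $K=\widetilde F$. We will prove that $F=K$. Then $F$ is inert by Theorem \ref{linear}, and $\rk(F)=\rho(F)\le n$. If $\rho(F)=n$, then $K=L$ by \eqref{span}, and $\varphi$ is the identity. So the theorem will follow.

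If $\rk(F)\le1$, then $\rk(K)\le\rk(F)$ forces $F=K$. Assume from now on that $F$ is not abelian. For each $0\ne z\in K$ there is $h\in F$ that is not proportional to $z$, and the elements $(\ad h)^j(z)$ are linearly independent. Hence
\begin{equation}\label{infinite}
\text{every non-zero subspace of $K$ invariant under $\ad F$ is infinite-dimensional.}
\end{equation}

By Theorem \ref{linear}, $\varphi$ is an automorphism of $K$, and $K$ is a union of finite-dimensional $\varphi$-invariant subspaces. Its generalized eigenspaces form a grading:
\[
K=\bigoplus_{\lambda\in k^\times}K_\lambda,\qquad [K_\lambda,K_\nu]\subseteq K_{\lambda\nu}.
\]

\begin{claim}\label{unipotent}
We have $K_1=F$.
\end{claim}

\begin{proof}
Put $\delta=\varphi-\mathrm{id}$ and $V=\{z\in K\colon\delta(z)\in F\}$. If $K_1\ne F$, then $\delta(V)\ne0$. As $\delta$ commutes with $\ad F$, the space $V/F\cong\delta(V)$ is infinite-dimensional by \eqref{infinite}. Since $F$ is finitely generated, Lemma \ref{large} gives $z\in V\setminus F$ with $\langle F,z\rangle=F*\langle z\rangle$. Put $h=\delta(z)$, a non-zero element of $F$. Then
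\[
\varphi([z,h])=[z+h,h]=[z,h],
\]
so $[z,h]\in F$. This is false in $F*\langle z\rangle$.
\end{proof}

Let $\Sigma$ be the submonoid of $k^\times$ generated by the $\lambda$ with $K_\lambda\ne0$.

\begin{claim}\label{group}
The monoid $\Sigma$ is a group.
\end{claim}

\begin{proof}
Let $R$ be the sum of the $K_\lambda$ with $\lambda$ invertible in $\Sigma$. It is a subalgebra containing $F$, and the remaining $K_\lambda$ add up to an ideal. So $R$ is a quotient of $K$. By Theorem \ref{closure}, $\rk(R)\ge\rk(K)$. As $K$ is Hopfian, the ideal is zero.
\end{proof}

Suppose that $K\ne F$. By the two claims, there are $\lambda_1,\dots,\lambda_s\ne1$, with $s\ge2$, such that all $K_{\lambda_j}$ are non-zero and $\lambda_1\cdots\lambda_s=1$.

We construct finitely generated graded subalgebras $F=F_0\le F_1\le\dots\le F_s$ with $F_j\cap K_{\lambda_j}\ne0$. If $F_{j-1}\cap K_{\lambda_j}\ne0$, put $F_j=F_{j-1}$. Otherwise $K_{\lambda_j}$ embeds in $K/F_{j-1}$. It is infinite-dimensional by \eqref{infinite}, and Lemma \ref{large} allows us to put $F_j=F_{j-1}*\langle z_j\rangle$ with $0\neq z_j\in K_{\lambda_j}$.

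Let $N$ be the kernel of the retraction $F_s\to F$ that kills all the $z_j$. This retraction preserves the grading, so $N\cap K_{\lambda_j}=F_s\cap K_{\lambda_j}$. These spaces are non-zero, and hence infinite-dimensional by \eqref{infinite}. Choose $0\ne w_1\in N\cap K_{\lambda_1}$. For $j\ge2$ put $w_j=[w_{j-1},u_j]$, where $u_j\in N\cap K_{\lambda_j}$ is not proportional to $w_{j-1}$. All $w_j$ are non-zero. But by Claim \ref{unipotent},
\[
w_s\in N\cap K_1=N\cap F=0 .
\]
This contradiction proves that $F=K$.\qed

\subsection{Proof of Theorem \ref{two}}

We rename the basis of $L$ as $x_i$ ($1\le i\le m$) and $y_{ij}$ ($1\le i<j\le m$), and put $y_{ji}=-y_{ij}$. Define
\[
\alpha(x_i)=2x_i,\quad\alpha(y_{ij})=\tfrac12y_{ij},\qquad
\beta(x_i)=x_i,\quad\beta(y_{ij})=y_{ij}+[x_i,x_j].
\]
Both automorphisms fix the elements
\[
z_{ijl}=[x_i,y_{jl}]+[x_j,y_{li}]+[x_l,y_{ij}]\qquad(i<j<l);
\]
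for $\beta$ this is the Jacobi identity. These elements are linearly independent and homogeneous of the same degree. So they are a basis of a subalgebra $H$ of rank $\binom m3$. We show that $\Fix(\alpha,\beta)=H$.

The algebra $L$ is bigraded by the $x$-degree and the $y$-degree. Call the $x$-degree minus the $y$-degree the {\bf weight}. Then $\Fix(\alpha)$ is the part of weight $0$. Let $\delta$ be the derivation with $\delta(x_i)=0$ and $\delta(y_{ij})=[x_i,x_j]$. It is bihomogeneous and locally nilpotent, and $\beta=\exp\delta$. So $\Fix(\beta)=\ker\delta$.

Let $X$ and $Y$ be the spans of the $x_i$ and of the $y_{ij}$, and let $L_X=\langle X\rangle$. The subalgebra $N=Y+[L,L]$ is bigraded and $\delta$-invariant, and it contains $\Fix(\alpha)$. The ideal generated by $Y$ is free on the space $U(L_X)\otimes Y$ \cite[Chapter II, \S2.9]{Bou72}. It follows that
\[
E=N/[N,N]=B\oplus P,
\]
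where $B$, the part of $y$-degree $0$, is the abelianization of $[L_X,L_X]$, and $P$, the part of $y$-degree $1$, is $\operatorname{Sym}(X)\otimes Y$. The weights in $B$ are at least $2$, and those in $P$ are at least $-1$. The map $e\colon E\to E$ induced by $\delta$ kills $B$ and sends $P$ into $B$. Put $P_0=P\cap\ker e$, and let $Z$ be the span of the images of the $z_{ijl}$.

\begin{claim}\label{weights}
The weights in $P_0$ are non-negative, and its part of weight $0$ is $Z$.
\end{claim}

\begin{proof}
In weight $-1$ the map $e$ sends $y_{ij}$ to $[x_i,x_j]$, so it is injective. In weight $0$ it maps $X\otimes Y$ onto the part of degree $3$ of $L_X$. The kernel has dimension
\[
m\binom m2-\frac{m^3-m}3=\binom m3=\dim Z.\qedhere
\]
\end{proof}

Extend $e$ to a derivation of the free Lie algebra $\Lie(E)$.

\begin{claim}\label{highest}
An element of $\Lie(E)$ of weight $0$ that is killed by $e$ lies in $\Lie(Z)$.
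\end{claim}

\begin{proof}
Choose bigraded decompositions $P=P_0\oplus P_1$ and $B=B_0\oplus B_1$, with $B_1=e(P_1)$. Then $e\colon P_1\to B_1$ is an isomorphism. So $e$ is the raising operator of an action of $\mathfrak{sl}_2$ on $E$ whose Cartan element acts as $1$ on $B_1$, as $-1$ on $P_1$, and as $0$ on $B_0\oplus P_0$. The tensor algebra $T(E)$ is a sum of finite-dimensional $\mathfrak{sl}_2$-modules. Hence the kernel of $e$ in $T(E)$ lies in the sum of the eigenspaces of the Cartan element with non-negative eigenvalues.

Choose bihomogeneous bases of the four summands, and expand the given element as a linear combination of words in them. Consider a word that occurs, and let $s$ be the number of its letters from $P_1$. By the previous paragraph it has at least $s$ letters from $B_1$. By Claim \ref{weights}, all letters outside $P_1$ have non-negative weight. So the weight of the word is at least $2s-s=s$. This weight is $0$. Hence $s=0$, and every letter has weight $0$ and lies in $Z$. The element therefore belongs to $T(Z)\cap\Lie(E)=\Lie(Z)$.
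\end{proof}

Since $N$ is free, the graded Lie algebra of its lower central series $\gamma_j(N)$ is $\Lie(E)$, and $\delta$ induces $e$ on it. The subalgebra $\Fix(\alpha,\beta)$ is bigraded. Let $f$ be a bihomogeneous element of it, and suppose that $f\in\gamma_j(N)$. By Claim \ref{highest}, there is $h\in H$ of the same bidegree with $f-h\in\gamma_{j+1}(N)$. The element $f-h$ is again fixed, so we can repeat the step. The bidegree does not change, and $\gamma_j(N)$ has no non-zero homogeneous element of degree less than $j$. So we reach $0$, and $f\in H$.\qed

\section{Final comments}\label{final}

Theorem \ref{closure} is false over a field of characteristic $p>0$. Let $L$ be free on $x,y,z$, and let $w=x^p+y\in U(L)$. The inner derivation $\ad w=(\ad x)^p+\ad y$ preserves $L$. Put
\[
H=\langle z,\ [w,z],\ [w,[w,z]]\rangle .
\]
The elements $x,w,z$ form a basis of $I(L)$, and $H$ lies in $T=U(L)w\oplus U(L)z$. Hence $\rho(H)\le2$, and $W(H)$ is the plane spanned by $\partial w$ and $\partial z$. Suppose that $H\le K$ with $\rk(K)\le2$. Then $W(K)=W(H)$, so $K\subseteq T\cap L$. A non-zero left multiple of $w$ has value at least $p$, and so is not a Lie element. Setting $z=0$, we see that $K$ lies in the ideal of $L$ generated by $z$. But the three generators of $H$ are linearly independent in the abelianization of this ideal, so $\rk(K)\ge3$, a contradiction.

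Thus our method says nothing about the following.

\begin{Problem}
Decide whether Theorem \ref{main} holds in positive characteristic, and whether compressed subalgebras are inert there.
\end{Problem}

The ranks in Theorem \ref{two} grow like $n^{3/2}$. We have no upper bound.

\begin{Problem}
Decide whether the rank of a finitely generated subalgebra of the form $\Fix(\Phi)$ is bounded by a function of $n$.
\end{Problem}

By Theorem \ref{linear}, it is enough to consider groups of automorphisms that preserve a finite-dimensional generating subspace.

\end{document}
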